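\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newcommand{\hR}{\hat{\mathbb R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\bl}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A short proof of the pictorial representation for antisymmetric eigenfunctions of PS-3 integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~B.~Bogatyrev matched the antisymmetric eigenfunctions of a Poincar\'e--Steklov equation with rational parameter of degree three to an explicit list of pairs of pants spread over the sphere. We give a shorter, self-contained proof of his theorem in all five cases. The argument principle shows that the developing map omits two values, and the list is then obtained by cutting along rays.
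\end{abstract}

\section{Introduction}

This note concerns the spectral problem
\begin{equation}\label{PS}
\lambda\,{\rm V.p.}\!\int_I\frac{u(t)\,dt}{t-x}-{\rm V.p.}\!\int_I\frac{u(t)\,dR(t)}{R(t)-R(x)}=const,\qquad -1<x<1,
\end{equation}
known as the PS-3 equation. Here $R$ is a real rational function of degree three that maps $I:=[-1,1]$ onto itself with nonvanishing derivative. Its four critical values are assumed to be distinct points of $\hR:=\mathbb R\cup\{\infty\}$ other than $\pm1$. The unknown function $u$ is H\"older continuous on $I$, and the constant is not prescribed. Throughout, $\lambda\ne1,3$.

\paragraph{Origin of the Equation.}
Equation (\ref{PS}) describes the common trace of two harmonic functions in adjacent plane domains whose normal derivatives on the interface are proportional. The parameter $R$ compares the Riemann maps of the two domains along the interface; see \cite{B10}.

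\paragraph{Earlier Work.}
Bogatyrev solved the equation for $R$ of degree two in \cite{B98}. For degree three he reduced it to a Riemann monodromy problem \cite{B00}, and then to branched projective structures \cite{B01}. He classified the antisymmetric eigenfunctions in one of five topological cases in \cite{B09}, and in all five in \cite{B10}.

The proof in \cite{B10} closes the pants up to a branched covering of the sphere, applies the Riemann--Hurwitz formula separately for each position of the critical points, and assembles dessins d'enfants. Some positions are left to the reader. Further arguments are needed for solutions on a cone and for the exclusion of $\lambda<1$; the latter has three subcases and uses a sphere with six holes.

\paragraph{Brief Description of the Proof.}
An antisymmetric eigenfunction defines a meromorphic function $p$ on a pair of pants. It maps the boundary to circles and has at most one critical point. Our main observation is that, before anything else is known about $p$, one count shows that {\it $p$ omits the values $\pm1$} (Lemma~\ref{omit}). The same count excludes unbranched $p$ and leads at once to $\lambda>1$. The rays of the coordinate $\zeta=(p-1)/(p+1)$ then lift to a flow on the pants. After cutting along at most two trajectories and closing the slits, no critical point is left, and the flow identifies each piece with a multi-sheeted annulus. No branched coverings of the sphere or dessins have to be classified.

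\paragraph{Sources of the Method.}
The theorem, the list of pants and the reduction in Sect.~\ref{red} are Bogatyrev's. We rederive the reduction using the classical action of $PSL_2$ on vector fields. The count in Lemma~\ref{omit} is of a classical type \cite{Mo}; for index formulas in the theory of projective structures see \cite{Go,CDF}. Our Construction~1 is a special case of Construction~2 of \cite{B10}. Our Construction~2 is the standard regluing along twin paths; see \cite{CDF}.

Beyond elementary function theory we use two results.
\begin{itemize}
\item {\it Sokhotski--Plemelj} \cite{Mu}. For H\"older $u$, the integral $\Phi_0(x)=\int_Iu(t)(t-x)^{-1}dt$ has continuous boundary values on both sides of $(-1,1)$. Their difference is $2\pi iu$ and their mean is the principal value. Near $\pm1$ one has $\Phi_0(x)=\pm u(\pm1)\log(x\mp1)+O(1)$.
\item {\it Koebe} \cite[Ch.~V]{Gl}. A compact bordered Riemann surface of genus zero is conformally equivalent to a domain bounded by circles, and conformal maps between such domains are linear-fractional.
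\end{itemize}

\section{Space of PS-3 Equations}

\subsection{The Five Cases}
The number of real preimages of $y\in\hR$ switches between three and one at each critical value of $R$. Number these values cyclically so that it equals one on $(a_1,a_2)$ and $(a_3,a_4)$. The branches $x_1,x_2,x_3$ of $R^{-1}$ in the upper half-plane extend, by $x_k(\bar y)=\overline{x_k(y)}$, to the complement of $[a_1,a_2]\cup[a_3,a_4]$. Across each of these segments the two nonreal branches are transposed. The two transpositions differ because the covering is connected.

Let $x_1$ be the branch inverting $R|_I$. It is real on $I$, so $I$ misses any segment whose transposition moves $x_1$. Choose the labels so that $[a_3,a_4]$ carries $(13)$, and put $K:=I\cap[a_1,a_2]$. There are two possibilities.
\begin{itemize}
\item Case $\cal A$: $[a_1,a_2]$ carries $(12)$. Then $K=\emptyset$, and we fix the labels by $I\subset(a_2,a_3)$.
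\item Case $\cal B$: $[a_1,a_2]$ carries $(23)$. This is case ${\cal B}1$ if $K=\emptyset$ and case ${\cal B}2$ otherwise. The latter splits into ${\cal B}21$ ($K=I$), ${\cal B}22$ ($K=[a_1,a_2]$) and ${\cal B}23$ (partial overlap).
\end{itemize}

\subsection{The Pants of $R$}
The {\it slots} are the closures of the components of $I\setminus K$ (red), of $[a_1,a_2]\setminus K$ (blue) and of $[a_3,a_4]$ (green). There are always three, and their {\it ends} are $\pm1,a_1,\dots,a_4$. The sphere cut along the slots is a compact bordered surface $\cP$ with three colored boundary {\it ovals}. The local parameter at an end $a$ is $\sqrt{y-a}$, or $y^{-1/2}$ if $a=\infty$. We write $y^\pm:=y\pm i0$.

In case ${\cal B}2$ the segment $K$ joins the two non-green ovals. Two copies of $\cP$ glued crosswise along $K$ form an unbranched double cover $\cS$ with deck involution $\Xi$. It has two green ovals and one oval over each of the other slots, so it is a sphere with four holes. In the other cases put $\cS:=\cP$. Formulas in the variable $y$ refer to the first sheet of $\cS$.

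\subsection{Counting Convention}\label{count}
Zeros, poles and critical points are counted with multiplicity, and {\it boundary points have weight $1/2$}. A rational function of $y$ then has the same number of zeros and of poles on $\cP$ as on the sphere. Put
$$
w^2:=(y^2-1)\prod_{s=1}^4(y-a_s),\qquad \omega_c:=\frac{(y-c)\,dy}{w},
$$
omitting any factor $y-\infty$. The differential $\omega_c$ is holomorphic on $\cP$ and changes sign across the slots. Its zeros lie over $c$ and have total weight one. Hence a nonzero rational quadratic differential has degree $2$ on $\cP$. If it is holomorphic on $\cP$, it is proportional to some $\omega_{y_1}\omega_{y_2}$.

\section{Reduction to Projective Structures}\label{red}

\subsection{Step 1: Riemann Monodromy Problem}
Let ${\bf D}_1,{\bf D}_2,{\bf D}_3$ act on $\mathbb C^3$ by the transpositions $(23),(13),(12)$, and let
$$
{\bf D}W:=\bigl(-W_1+\delta(W_2+W_3),\,W_2,\,W_3\bigr),\qquad \delta:=2/(\lambda-1).
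$$
We look for bounded holomorphic vectors $W(y)$ outside $I\cup[a_1,a_2]\cup[a_3,a_4]$ whose boundary values, away from the ends, are continuous and satisfy
\begin{equation}\label{RH}
W(y^+)={\bf M}W(y^-),\qquad
\begin{array}{c|c|c|c|c|c}
&\text{red}&\text{green}&\text{blue, }{\cal A}&\text{blue, }{\cal B}&K\\ \hline
{\bf M}&{\bf D}&{\bf D}_2&{\bf D}_3&{\bf D}_1&{\bf DD}_1
\end{array}
\end{equation}
All these matrices are involutions, and ${\bf DD}_1={\bf D}_1{\bf D}$. A solution continues analytically through each bank, and its monodromy around an end has order at most two. Being bounded, it is holomorphic in the local parameter at each end.

\begin{lmm}\label{cauchy}
The solutions $u$ of (\ref{PS}) correspond linearly and bijectively to the solutions of (\ref{RH}) by $W_k(y)=\Phi(x_k(y))$, where $\Phi=\Phi_0+c$ with a suitable constant $c$. Every solution $u$ is real-analytic on $(-1,1)$.
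\end{lmm}

\pf Let $N$ be the denominator of $R$, and let $y=R(x)$ with $x\in I$. Then
$$
\frac{R'(t)}{R(t)-y}=\frac1{t-x}+\frac1{t-x_2(y)}+\frac1{t-x_3(y)}-\frac{N'(t)}{N(t)},
$$
and $x_2(y),x_3(y)$ stay away from $I$. Thus (\ref{PS}) says that
\begin{equation}\label{FE}
\tfrac12(\lambda-1)\bigl(\Phi(x^+)+\Phi(x^-)\bigr)-\Phi(x_2(y))-\Phi(x_3(y))
\end{equation}
is constant. Since $\lambda\ne1$, this excludes logarithmic terms at $\pm1$, so $\Phi$ is bounded. Since $\lambda\ne3$, exactly one $c$ makes (\ref{FE}) vanish. Its vanishing is the first row of (\ref{RH}) on $I$. The other relations in (\ref{RH}) say that $\Phi$ has no jumps off $I$.

Conversely, a solution of (\ref{RH}) defines in this way a bounded holomorphic function $\Phi$ off $I$. It has H\"older boundary values and makes (\ref{FE}) vanish. By Liouville's theorem, it differs by a constant from the Cauchy integral with the same jump.

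Finally, $\Phi(x_2)+\Phi(x_3)$ is holomorphic near $I$. The vanishing of (\ref{FE}) therefore continues both $\Phi(x^\pm)$ analytically through $(-1,1)$. \bl

Put $\Sigma:=W_1+W_2+W_3$ and
$$
Q(W):=\lambda(W_1^2+W_2^2+W_3^2)-\Sigma^2 .
$$
The form $Q$ is preserved by permutations, and $\bf D$ is the $Q$-orthogonal reflection along the basis vector $e_1$. For a solution of (\ref{RH}), the bounded function $Q(W(y))$ thus has no jumps, so it is a constant $Q_0$.

\begin{lmm}\label{real}
Every eigenvalue $\lambda\ne1,3$ lies in $(0,3)$.
\end{lmm}

\pf Let $Z(y):=\overline{W(y)}-\overline{W(\bar y)}$. The vector $W(y^+)-W(y^-)$ lies in $\ker({\bf M}+1)$, and this space is spanned by real vectors. Hence $Z(y^+)=-Z(y^-)={\bf M}Z(y^-)$. With $Q$ polarized, the form $Q(Z,dW)$ therefore takes equal values on opposite banks. Since $\overline{W(\bar y)}$ is holomorphic, Stokes' theorem gives
$$
\lambda\iint\sum_k|W_k'|^2=\iint|\Sigma'|^2 .
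$$
The right side is positive, because $\Sigma$ jumps by $\pm2\pi iu$ across $I$. Also $|\Sigma'|^2\le3\sum_k|W'_k|^2$. \bl

So it suffices to consider real eigenfunctions, that is, solutions with $W(\bar y)=\overline{W(y)}$. A real eigenfunction is called {\it antisymmetric} if $Q_0\le0$. This is the condition $(\delta+2)J_0\le0$ of \cite{B10}, where $J=Q/(\lambda-1)$.

\subsection{Step 2: Vector Fields}
Put $\eps:=e^{2\pi i/3}$ and $\mu:=\sqrt{(3-\lambda)/(2\lambda)}$. Identify $W\in\mathbb C^3$ with the holomorphic vector field $F(z)\,\partial_z$ on the sphere, where
\begin{equation}\label{F}
F(z):=\sum_kW_k\bigl(\eps^{1-k}z^2-2\mu z+\eps^{k-1}\bigr)=:Az^2-2Bz+E .
\end{equation}
This is a linear isomorphism. From $B=\mu\Sigma$ and $2AE=3\sum W_k^2-\Sigma^2$ we get
$$
\kappa^2:=B^2-AE=-\frac3{2\lambda}\,Q(W).
$$
The field vanishes at $(B\pm\kappa)/A$, with derivative $\pm2\kappa$. The derivative of a field at a zero does not depend on the coordinate, so linear-fractional maps preserve $Q$.

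The $Q$-orthogonal reflection along a field with two distinct zeros is $F\mapsto-g_*F$, where $g$ is the linear-fractional involution fixing these zeros. Indeed, it is enough to check this for $z\,\partial_z$, where both maps are $F(z)\mapsto F(-z)$. Now ${\bf D},{\bf D}_1,{\bf D}_2,{\bf D}_3$ are the reflections along $e_1$, $e_2-e_3$, $e_1-e_3$, $e_1-e_2$. By (\ref{F}), their involutions are
\begin{equation}\label{g}
g_0(z)=\frac{\mu z-1}{z-\mu},\qquad g_1(z)=\frac1z,\qquad g_2(z)=\frac{\eps^2}z,\qquad g_3(z)=\frac\eps z .
\end{equation}
The matrix ${\bf DD}_1$ acts as $\xi_*$, where $\xi:=g_0\circ g_1$.

\subsection{Step 3: Admissible Functions}
Besides $z$ we use the coordinate $\zeta=(z-1)/(z+1)$. In it $\xi$ becomes
$$
\zeta\mapsto\tau/\zeta,\qquad \tau:=\frac{1-\mu}{1+\mu},
$$
and the {\it mirror} $z\mapsto1/\bar z$ becomes $\zeta\mapsto-\bar\zeta$. Note that $0<|\tau|<1$, and that $\tau>0$ exactly when $\lambda>1$. For each slot, with its involution $g$ from (\ref{g}), the equation $z=g(1/\bar z)$ defines the following set:
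\begin{center}
\begin{tabular}{l|l|l}
slot& coordinate $z$& coordinate $\zeta$\\ \hline
red& $C$: $|z-\mu^{-1}|^2=\mu^{-2}-1$& $|\zeta|^2=\tau$\\
green& $G:=\eps\hR$& circle with diameter $[-i/\sqrt3,\,i\sqrt3]$\\
blue, $\cal A$& $\bar G=\eps^2\hR$& circle with diameter $[-i\sqrt3,\,i/\sqrt3]$\\
blue, $\cal B$& $\hR$& $\hR$
\end{tabular}
\end{center}
The mirror preserves each of these sets. The circle $C$ is empty for $\lambda<1$. For $\lambda>1$ it misses $G$, and likewise $\bar G$, exactly when $\tau<1/3$, that is, when $\lambda<2$. The circle $G$ is invariant under $z\mapsto-z$, which is $\zeta\mapsto1/\zeta$. Hence $\xi(G)=\tau G$ in the $\zeta$-plane.

\medskip\noindent{\bf Definition.}
A nonconstant meromorphic function $p$ on $\cS$ is {\it admissible} if
\begin{enumerate}
\item on the first sheet it maps the banks of each slot into the circle in the table;
\item $p\circ\Xi=\xi\circ p$ in case ${\cal B}2$;
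\item the number $b(p)$ of its critical points on $\cP$ is at most one.
\end{enumerate}
The function $p^*(y):=1/\overline{p(\bar y)}$ is then admissible too, and its critical points are conjugate to those of $p$. With $q=p^*$, conditions 1 and 2 read
\begin{equation}\label{jump}
\begin{array}{ll}
p(y^\pm)=g(q(y^\mp))&\text{on the slots},\\[2pt]
p(y^+)=\xi(p(y^-)),\quad q(y^+)=\xi(q(y^-))\quad&\text{on }K.
\end{array}
\end{equation}

\begin{lmm}\label{adm}
For an antisymmetric eigenfunction take $\kappa\ge0$. Then the zeros $p=(B+\kappa)/A$ and $q=(B-\kappa)/A$ of its field are admissible, and $q=p^*$. Moreover,
\begin{equation}\label{Om}
\Omega:=dB^2-dA\,dE=A^2\,dp\,dq
\end{equation}
is a rational quadratic differential. Its divisor on $\cP$ is at least the sum of the critical divisors of $p$ and $q$.
\end{lmm}

\pf The matrices in (\ref{RH}) generate a group containing $\bf D$ and all permutations. The only line invariant under permutations is spanned by $(1,1,1)$, and $\bf D$ moves it because $\delta\ne1$. So $W$ does not stay on a line, and the zeros of $F$ are not both constant.

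The reality of $u$ means that
\begin{equation}\label{sym}
A(\bar y)=\overline{E(y)},\qquad B(\bar y)=\overline{B(y)} .
\end{equation}
Thus $A,E\not\equiv0$, since otherwise the zeros would be $0,\infty$. As $\kappa$ is real, $p^*=E/(B+\kappa)=q$. In particular both zeros are nonconstant.

On a slot, $F(y^+)=-g_*F(y^-)$, and the minus sign interchanges the zeros with derivatives $2\kappa$ and $-2\kappa$. On $K$ we have $F(y^+)=\xi_*F(y^-)$. This gives (\ref{jump}).

The differential $\Omega$ is proportional to $Q(dW)$. It has no jumps and is holomorphic on $\cP$, so it is rational. To get (\ref{Om}), multiply $A\,dp=dB-p\,dA$ by $A\,dq=dB-q\,dA$ and use $2B\,dB=A\,dE+E\,dA$. The bound on the divisor follows wherever $p$ and $q$ are finite. At other points apply a linear-fractional change of $z$, which does not affect $\Omega$. Hence $2b(p)\le\deg\Omega=2$. \bl

Multiplying $u$ by a nonzero real number preserves the pair $\{p,p^*\}$. A negative factor interchanges its members.

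\section{Statement of the Main Result}

\subsection{The List of Pants}\label{list}
Each surface below is spread over the $z$-sphere. Its ovals are colored like the circles under them, and $\xi(G)$ counts as green.

\subsubsection{Cases $\cal A$, ${\cal B}1$}
Let $1<\lambda<2$. Denote by $\alpha$ the closed annulus between $C$ and $G$, and by $\bar\alpha$ the one between $C$ and $\bar G$. Their $m$-sheeted unbranched covers are $m\cdot\alpha$ and $m\cdot\bar\alpha$. The part of $\bar G$ interior to $\alpha$ is the ray $e^{i\pi/3}(0,\infty)$.

To {\it sew} two surfaces along an arc, cut each along a lift of the arc and glue the left bank of each cut to the right bank of the other. The fashions of pants are as follows.
\begin{itemize}
\item ${\cal PA}_1$: $m_1\cdot\alpha$ and $m_2\cdot\bar\alpha$, with $m_1,m_2\ge1$, sewn along an arc from $C$ to an interior point $h=h_1+ih_2$ of $\alpha\cap\bar\alpha$. Here $|h|\ge1$.
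\item ${\cal PA}_{12}$: the same, with the arc ending at $e^{i\pi/3}h$, where $h\ge1$.
\item ${\cal PA}_2$: $m_1\cdot\alpha$, with $m_1\ge1$, slit along a lift of $e^{i\pi/3}[h_1,h_2]$. Here $0<h_1<h_2$ and $h_1h_2\ge1$. There is a further integer $m_2\ge0$; if it is positive, $m_2\cdot\bar\alpha$ is sewn on along an arc from $C$ to the slit.
\item ${\cal PA}_{13}$, ${\cal PA}_3$: the previous two fashions with $(m_1,\alpha)$ and $(m_2,\bar\alpha)$ interchanged and with $e^{-i\pi/3}$ in place of $e^{i\pi/3}$.
\item ${\cal PB}1$: $m\cdot\alpha$, with $m\ge1$, slit along a lift of $[h_1,h_2]$. Here $\mu^{-1}+\sqrt{\mu^{-2}-1}<h_1<h_2$.
\end{itemize}
The sewing arcs are simple and run inside the annulus $\alpha\cap\bar\alpha$. Any two choices are isotopic, with ends sliding along $C$ and along the slit. Moving the arc only passes strips from one patch to the other, and different lifts are related by deck transformations. So the surface does not depend on these choices. In \cite{B10} the arcs are straight.

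\subsubsection{Case ${\cal B}2$}
Let $1<\lambda<3$, and let $\beta$ be the closed annulus between $G$ and $\tau G$. On $m\cdot\beta$, $m\ge1$, use the coordinate
$$
s=\log(\zeta/\sqrt\tau)\pmod{2\pi im}.
$$
The involution $s\mapsto-s$ covers $\xi$ and fixes $s_1=0$ and $s_2=\pi im$. At each $s_j$ make a blue slit $s_j+[-\ell_j,\ell_j]$ or a red slit $s_j+i[-\ell_j,\ell_j]$, with $\ell_j>0$. The slits must miss each other and the boundary. The pants are the quotient of the slit annulus by the involution:
\begin{itemize}
\item ${\cal PB}21$: two blue slits, $\ell_1\ge\ell_2$;
\item ${\cal PB}22$: two red slits, $\ell_1\ge\ell_2$;
\item ${\cal PB}23$: a blue slit at $s_1$ and a red slit at $s_2$.
\end{itemize}
In \cite{B10} the same slits are measured by their half-lengths $h_j$ in the coordinate $\log(z-\mu^{-1})$. The inequalities comparing $h_1$ with $h_2$ there amount to $\ell_1\ge\ell_2$.

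\subsection{The Main Theorem}
Conformal equivalences of pants are required to preserve colors. An equivalence from $\cP$ onto listed pants, followed by the projection to the sphere, is a function $p$. We say that $p$ {\it realizes} these pants. In case ${\cal B}2$ the equivalence is first lifted to a map from $\cS$ onto the slit annulus. It lifts because both double covers are nontrivial exactly on the non-green ovals. We take the lift that sends the green oval of the first sheet to $G$.

\begin{thrm}[Bogatyrev \cite{B10}]
Let $\lambda\ne1,3$, and let $R$ belong to the case ${\cal Q}={\cal A}$, ${\cal B}1$, ${\cal B}21$, ${\cal B}22$ or ${\cal B}23$. The antisymmetric eigenfunctions with eigenvalue $\lambda$, taken up to a factor, correspond bijectively to the entries $\cal PQ$ of the list that have parameter $\lambda$ and are conformally equivalent to $\cP$.

If $p$ realizes such pants, then with $y=R(x)$ the eigenfunction is proportional to
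\begin{equation}\label{main}
\begin{cases}
\displaystyle\sqrt{\frac{(y-y_1)(y-y_2)}{p'(y^+)\,p'(y^-)}}\;\frac{p(y^+)-p(y^-)}{w(y)},& y\in I\setminus K,\\[4mm]
\displaystyle 2i\sqrt{(y-y_1)(y-y_2)}\;\frac{{\rm Im}\,p(y^+)}{w(y)\,|p'(y^+)|},& y\in K.
\end{cases}
\end{equation}
For ${\cal PA}_1$, the point $y_1=\bar y_2$ is the interior critical point of $p$. For the other fashions, $y_1,y_2$ are the real coordinates of its boundary critical points. The signs of the roots are chosen to make (\ref{main}) analytic on $(-1,1)$.
\end{thrm}

\noindent{\bf Remark.}
Two normalizations differ from the arXiv text of \cite{B10}. That text allows all $h>0$ for ${\cal PA}_{12}$ and ${\cal PA}_{13}$, but $h$ and $1/h$ give mirror images and hence the same eigenfunction. It also omits the factor $2i$, which matters only when both lines of (\ref{main}) occur.

\subsection{Corollaries}
{\bf 1.} An eigenvalue $\lambda\ne1,3$ with an antisymmetric eigenfunction lies in $(1,3)$. In cases $\cal A$ and ${\cal B}1$ it lies in $(1,2)$.

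\noindent{\bf 2.} In case $\cal B$ such an eigenvalue is simple. This is shown in Sect.~\ref{inj}.

\section{Auxiliary Constructions}

From now on $\zeta$ also denotes the function $(p-1)/(p+1)$.

\subsection{Two Omitted Values}

\begin{lmm}\label{omit}
If $p$ is admissible, then $\zeta\ne0,\infty$ on $\cS$, $b(p)=1$ and $\lambda>1$. In case $\cal B$, moreover, $p\not\equiv p^*$.
\end{lmm}

\pf Realize $\cS$ as a bounded circle domain in a $t$-plane, and put $f:=d\log\zeta/dt$. Let $n$ be the total number of zeros and poles of $\zeta$ on $\cS$, and let $b_\cS$ be the number of its critical points. At a point where $\zeta$ has local degree $d$, the order of $f$ is $d-1$ if $\zeta\ne0,\infty$, and $-1=(d-1)-d$ otherwise. So the divisor of $f$ has degree $b_\cS-n$.

By the argument principle, $2\pi(b_\cS-n)$ is the increment along $\partial\cS$ of
$$
\arg f=\arg(d\zeta/\zeta)-\arg dt .
$$
Arguments are taken modulo $\pi$ here. This makes them continuous at boundary zeros and poles, which then count with weight $1/2$.

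The first term is the angle between the circle under the oval and the ray from the origin. It is identically zero for $\hR$. The other circles $C,G,\bar G,\tau G$ enclose the origin, and for them it is never zero. In either case its increment along an oval vanishes. The increment of $\arg dt$ is $2\pi\chi(\cS)$. Therefore
$$
n=b_\cS+\chi(\cS)=k\,(b(p)-1),
$$
where $k=1$ or $2$ is the number of sheets of $\cS$. Since $n\ge0$ and $b(p)\le1$, we get $n=0$ and $b(p)=1$.

If there is a red oval, then $\tau=|\zeta|^2>0$ on it. If not, we are in case ${\cal B}21$. There a blue oval is $\Xi$-invariant and $\zeta$ is real of constant sign on it, so $\tau=\zeta\cdot(\zeta\circ\Xi)>0$ again. Hence $\lambda>1$.

Finally, $p\equiv p^*$ means $\zeta(\bar y)=-\overline{\zeta(y)}$. In case ${\cal B}1$ this makes $\zeta$ both real and purely imaginary at an end of the blue slot. In case ${\cal B}2$ it gives $\tau=\zeta(y^+)\zeta(y^-)<0$ on $K$. Both are impossible. \bl

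\subsection{The Radial Flow}
Away from the critical points, the rays of the $\zeta$-plane lift to {\it trajectories}, which we orient by increasing $|\zeta|$. A circle enclosing the origin meets each ray once, transversally. So an oval without critical points that lies over such a circle has a nonzero winding number around the origin. Give it the boundary orientation. It is an {\it exit} for the trajectories if this number is positive, and an {\it entrance} if it is negative.

\begin{lmm}\label{ring}
Let $T$ be a compact connected bordered Riemann surface. Let $\zeta:T\to\mathbb C\setminus\{0\}$ be holomorphic and have no critical points, boundary included. Suppose that each oval is mapped into a circle enclosing the origin. Then $T$ has two ovals, their circles are disjoint, and $\zeta$ is an unbranched covering of the annulus between them.
\end{lmm}

\pf Parametrize the trajectories by $\log|\zeta|$. This function is bounded, so each trajectory runs from an entrance to an exit in finite positive time. By transversality its endpoints depend continuously on the trajectory. Since $T$ is connected, there is one entrance and one exit.

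The entrance covers its circle $m$ times for some $m\ge1$. So the trajectories are labelled by $\arg\zeta$ modulo $2\pi m$. Each of them is mapped bijectively onto the segment of its ray between the two circles, and this segment has positive length. \bl

\subsection{Construction 1 (closing a slit)}
Call an oval {\it folded} if its winding number is zero and it carries exactly two critical points, both simple. These points divide it into two arcs, which $\log\zeta$ maps bijectively onto one arc, in opposite directions. Glue the points with equal values of $\log\zeta$.

The two banks lie on opposite sides of the common image, and the angle at each critical point is $2\pi$. So the oval turns into an interior arc near which $\zeta$ is locally injective. Slitting along this arc restores the surface.

\subsection{Construction 2 (undoing a seam)}
Take two trajectories with the same image that start at different points of one oval and are disjoint, except possibly for a common final point. Cut along both, and glue the left bank of each cut to the right bank of the other. The function $\zeta$ stays holomorphic.

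The oval splits into two ovals, because each of the two arcs into which it was cut closes up. If the final points are two regular points of another oval, that oval splits in the same way. No critical points are created. Sewing along the two new seams restores the surface.

\section{Proof of the Main Theorem}

\subsection{From Eigenfunction to Pants}
Let $p$ be admissible; by Lemma~\ref{adm}, every antisymmetric eigenfunction gives such a function. We show that $p$ or $p^*$ realizes pants from the list. Passing from $p$ to $p^*$ replaces the surface spread over the sphere by its mirror image.

\subsubsection{Case $\cal B$}
Consider the blue oval in case ${\cal B}1$, and the two non-green ovals of $\cS$ in case ${\cal B}2$. Each has winding number zero. For a blue oval this holds because $\zeta$ is real and nonzero on it. A red oval in case ${\cal B}2$ is preserved by $\Xi$ together with its orientation, while $\zeta\circ\Xi=\tau/\zeta$ reverses the winding number.

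Along each of these ovals $\log\zeta$ therefore sweeps out a segment, with a critical point over each endpoint. Since $b(p)=1$, these critical points are simple and there are no others. So the ovals are folded. Close them by Construction~1 and apply Lemma~\ref{ring}.

In case ${\cal B}1$ we find that $C\cap G=\emptyset$, so $\lambda<2$, and that $\cP$ is $m\cdot\alpha$ with an interior slit over the real axis. The mirror interchanges the two components of $\alpha\cap\hR$. So $p$ or $p^*$ realizes ${\cal PB}1$.

In case ${\cal B}2$ we find that $\cS$ is $m\cdot\beta$ with two interior slits. The involution $\Xi$ respects Construction~1 and covers $\xi$, so it has the form $s\mapsto2\pi ij-s$ with $j\in\mathbb Z$. It preserves each slit. Hence the midpoints of the slits are its fixed points $\pi ij$ and $\pi i(j+m)$, which lie over $\zeta=\pm\sqrt\tau$. Take the blue slit if the colors differ, and a longest slit otherwise. After applying the mirror if necessary, its midpoint lies over $+\sqrt\tau$ and can be taken as $s=0$. This gives ${\cal PB}21$, ${\cal PB}22$ or ${\cal PB}23$.

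\subsubsection{Case $\cal A$}
\paragraph{Position of the Critical Points.}
Let $m_1,m_2,-m_0$ be the winding numbers of the green, blue and red ovals. Since $\zeta$ has no poles, a value off the three circles is taken as many times as $\zeta(\partial\cP)$ winds around it. The values $i$, $-i$ and $0$ give
$$
m_1\ge0,\qquad m_2\ge0,\qquad m_0=m_1+m_2 .
$$
A generic value inside $C$ is thus taken at most $m_1+m_2-m_0=0$ times, so $|\zeta|^2\ge\tau$ on $\cP$. A neighborhood of a boundary critical point covers both sides of the circle. Hence the red oval has no critical points and is an entrance.

The number of critical points on an oval, with multiplicity, is even, because the direction of motion along the circle changes an even number of times. Since $b(p)=1$, the green or the blue oval is free of them. Suppose it is the green one, which is then an exit. (Interchanging the two colors in what follows gives ${\cal PA}_{13}$ and ${\cal PA}_3$ instead of ${\cal PA}_{12}$ and ${\cal PA}_2$.) Then $p$ has one of the following:
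\begin{itemize}
\item[(a)] one simple interior critical point;
\item[(b)] one double critical point on the blue oval;
\item[(c)] two simple critical points on the blue oval.
\end{itemize}
In case (c) with $m_2=0$ the blue oval is folded. Construction~1 and Lemma~\ref{ring} show that $\lambda<2$ and that $\cP$ is $m_1\cdot\alpha$ with an interior slit over $\bar G$. Up to the mirror, this is ${\cal PA}_2$ with $m_2=0$. We exclude this situation from now on.

\paragraph{Two Cuts.}
In cases (a) and (b), $\arg\zeta$ is strictly monotone along the blue oval. So $m_2>0$, and all regular points of this oval are exit points. The angle at the critical point is $4\pi$ or $3\pi$, and exactly two trajectories arrive at it. In case (a) they divide the angle into $2\pi,2\pi$. In case (b) they divide it into $\phi,2\pi,\pi-\phi$ with $0<\phi<\pi$. Followed backwards, they cannot reach an exit, so both start on the red oval.

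In case (c), $\arg\zeta$ increases by more than $2\pi m_2$ along one of the two arcs of the blue oval between the critical points. Choose two interior points of this arc at which $\arg\zeta$ differs by exactly $2\pi m_2$. They are exit points with the same image. The trajectories arriving at them cannot start on the green exit. They cannot start on the blue oval either, since a ray meets $\bar G$ only once. So again both start on the red oval.

In all three cases the two trajectories cover the same radial segment. Apply Construction~2 to them. The red oval splits into two, and at the final points the following happens.
\begin{itemize}
\item[(a)] The critical point becomes two regular interior points.
\item[(b)] It becomes a regular interior point and a regular boundary point.
\item[(c)] The blue oval splits into an oval without critical points, of winding number $m_2$, and a folded oval. We close the latter by Construction~1.
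\end{itemize}

\paragraph{The Pieces.}
The resulting surface has no critical points and has four ovals: two red, one green and one blue. By Lemma~\ref{ring}, each component has two ovals, and they lie over disjoint circles. Hence $\lambda<2$, and the components are $m_1\cdot\alpha$ and $m_2\cdot\bar\alpha$. Each contains one of the two seams, because $\cP$ is connected.

The interior point obtained in (b) and the closed slit obtained in (c) lie over $\bar G$. No interior point of $m_2\cdot\bar\alpha$ does. So they belong to $m_1\cdot\alpha$ and lie over $e^{i\pi/3}(0,\infty)$ in the $z$-plane. Reversing the constructions, we see that $\cP$ has the fashion ${\cal PA}_1$, ${\cal PA}_{12}$ or ${\cal PA}_2$ in cases (a), (b), (c) respectively. The mirror inverts $|h|$ and $h_1h_2$, so $p$ or $p^*$ satisfies the normalization in the list.

\subsubsection{The Parameters are Determined}
The position of the critical points gives the fashion. The integer parameters are winding numbers. In cases $\cal A$ and ${\cal B}1$ the other parameters are given by the critical values, up to the mirror, and the normalizations in the list remove this ambiguity. In case ${\cal B}2$ the numbers $2\ell_j$ are the lengths of the segments swept out by $\log\zeta$. Thus each antisymmetric eigenfunction, taken up to a factor, determines exactly one entry of the list.

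\subsection{From Pants to Eigenfunction}
\paragraph{Existence.}
Let $p$ realize listed pants. It is meromorphic up to the boundary by the reflection principle, and by construction it is admissible with $b(p)=1$. Put $q=p^*$. We need a solution of (\ref{RH}) that satisfies (\ref{sym}), has real $\kappa$, and whose field has zeros $p,q$.

Suppose first that $p\not\equiv q$. The expression $dp\,dq/(p-q)^2$ is symmetric in $p,q$ and invariant under simultaneous linear-fractional maps. By (\ref{jump}) it is a rational quadratic differential. Its degree on $\cP$ is $b(p)+b(q)-2\nu$, where $\nu$ counts the points with $p=q$. This degree equals $2$ by Sect.~\ref{count}, so $\nu=0$. The field
$$
F=\frac{(z-p)(z-q)}{p-q}
$$
therefore depends holomorphically on the point of $\cS$. It is the unique field with zeros $p,q$ and derivative $1$ at $p$, so (\ref{jump}) implies (\ref{RH}). It satisfies (\ref{sym}) because $q=p^*$, and $\kappa=1/2$.

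Now suppose that $p\equiv q$. By Lemma~\ref{omit} we are in case $\cal A$. In the local parameter $t$ at an end of a slot, (\ref{jump}) reads $p(-t)=g(p(t))$. In a coordinate where $g$ is $z\mapsto-z$, the function $p$ is odd. So no end is a simple critical point. The critical divisor has weight one and is invariant under conjugation, so it is the divisor of some $\omega_c$. Put
$$
F=\frac{\omega_c}{dp}\,(z-p)^2 .
$$
The expression $(z-p)^2\partial_z/dp$ is invariant under simultaneous linear-fractional maps of $z$ and $p$. Hence $F$ is holomorphic on $\cP$, including at the poles of $p$. It satisfies (\ref{RH}) because $\omega_c$ changes sign across the slots. Let $W$ be its vector. The solution $\overline{W(\bar y)}$ has the same double zero $p^*=p$. So either $W(y)+\overline{W(\bar y)}$ or $iW(y)$ is a nonzero solution satisfying (\ref{sym}), with double zero $p$ and $\kappa=0$.

In both situations Lemma~\ref{cauchy} gives an antisymmetric eigenfunction with the pair $\{p,p^*\}$. Thus the correspondence is onto.

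\paragraph{The Formula.}
Let $u$ be any antisymmetric eigenfunction with the pair $\{p,q\}$. Since $b(p)=b(q)=1$, the bound on the divisor in Lemma~\ref{adm} is an equality. So $\Omega$ is proportional to $\omega_{y_1}\omega_{y_2}$, with $y_1,y_2$ as in the theorem.

For $y\in I$, with all functions evaluated at $y^+$, relations (\ref{RH}) and (\ref{F}) give
$$
\pm2\pi i\,u(x)=\delta(\lambda W_1-\Sigma)=\frac{\delta\lambda}3\,(A+E-2\mu B).
$$
Put $\tilde p:=g_0(q)$. Then
$$
A+E-2\mu B=A\bigl(pq-\mu(p+q)+1\bigr)=A(q-\mu)(p-\tilde p),
$$
and $d\tilde p=(1-\mu^2)(q-\mu)^{-2}dq$. Eliminating $A^2$ by (\ref{Om}), we get
\begin{equation}\label{sq}
u(x)^2=const\cdot\frac{(y-y_1)(y-y_2)}{w^2}\cdot\frac{(p-\tilde p)^2}{p'\,\tilde p'}
\end{equation}
with one constant on all of $I$. On a red slot, $\tilde p(y^+)=p(y^-)$ by (\ref{jump}). On $K$,
$$
\tilde p(y^+)=g_0\bigl(\xi(q(y^-))\bigr)=1/q(y^-)=\overline{p(y^+)} .
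$$
So (\ref{sq}) is the square of (\ref{main}), up to a constant. The analytic function $u$ is determined by its square up to one sign. This proves (\ref{main}), and shows that the pair $\{p,p^*\}$ determines $u$ up to a factor.

\subsection{The Correspondence is Injective}\label{inj}
In case $\cal A$ the three ovals have different colors. Realize $\cP$ as the complement of three discs. An automorphism preserving the colors is linear-fractional and preserves each closed disc. It has a fixed point in each of them, so it is the identity. Thus at most one function $p$ realizes given pants, and it determines $u$ up to a factor.

In case $\cal B$ we show that the eigenvalue is simple. Suppose that an antisymmetric eigenfunction lies in a two-dimensional space of real solutions. The constant $Q_0$ is a quadratic form on this space, and it is not positive definite. It is not negative definite either. Indeed, $Q_0=Q(W(y_0))$ at a real point $y_0$ off the three segments, where $W(y_0)\in\mathbb R^3$, and $Q$ has the eigenvalues $\lambda,\lambda,\lambda-3$, of which only one is negative. So some nonzero real solution has $Q_0=0$. It is antisymmetric and has $p\equiv p^*$, contrary to Lemma~\ref{omit}. The theorem is proved. \bl

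\section{Conclusion}
The whole list of pants comes from one equality: the monodromy problem allows $p$ at most one critical point, and one is also minus the Euler characteristic of the pants. This leaves no room for zeros or poles of $\zeta$, and the radial flow then determines the surface. Antisymmetry is what places the boundary values of $p$ on circles, so, like the theorem itself, the argument does not cover eigenfunctions with $Q_0>0$.

\end{document}
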